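\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rep}[1]{\widehat{#1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rank}

\title{Short proofs for delta-matroid representative sets\\ and Mader-mimicking networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wahlstr\"om (SODA 2024) extended the representative sets lemma from
  linear matroids to linear delta-matroids: relative to a terminal set
  of rank $k$, a family of $q$-sets has a representative subfamily of
  size $O(k^q)$, for constant $q$. We derive this theorem from a single
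  expansion of the Pfaffian. The proof needs no sieving polynomials,
  duplicated elements or pivoting, and works for all $q$. It gives the
  bound $\binom{k}{q}+\binom{k}{q-2}+\cdots$, which is exactly optimal.
  This answers a question from that paper.

  We also give short proofs of the two accompanying results: the Mader
  delta-matroid is linear, and a graph with $k$ terminals has a
  Mader-mimicking network on $O(k^3)$ vertices. Both are read off from
  the Schur complement of a generic symmetric matrix supported on the
  graph. This matrix does not depend on how the terminals are
  partitioned, so one network serves all partitions.
\end{abstract}

\section{Introduction}

Several of the strongest results in kernelization are proved by linear
algebra. One attaches a short vector to each candidate object, in such a
way that every relevant question about the object asks whether some
linear functional is non-zero on its vector. There may be exponentially
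many questions, but a basis of the vectors contains a positive answer to
each question that has one. For linear matroids, this is the
\emph{representative sets lemma} of Lov\'asz~\cite{Lovasz}, made
algorithmic by Marx~\cite{Marx} and Fomin et al.~\cite{FLPS}. Kratsch
and Wahlstr\"om~\cite{KW} used it to prove the \emph{cut-covering
lemma}, which preserves all minimum vertex cuts between subsets of $k$
terminals using $O(k^3)$ vertices.

Wahlstr\"om~\cite{W} carried this method over to \emph{delta-matroids}.
The main theorem of that paper is a representative sets statement for
linear delta-matroids. It is accompanied by a linear representation of
the \emph{Mader delta-matroid}, and by an extension of undirected cut
sparsification to Mader's path packings.

\paragraph{Our results.}
We give a short proof of the main theorem of~\cite{W}, with an optimal
bound (Theorem~\ref{thm:rep}). We then simplify the proofs of the two
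accompanying results (Theorems~\ref{thm:mader} and~\ref{thm:mimic}).
No lemma of~\cite{W} is assumed. Apart from standard facts about
matrices and polynomials, the only tool is Mader's min-max theorem. It
is needed just for Theorem~\ref{thm:mimic} and its corollary, where
\cite{W} uses it too.

\paragraph{Recent work.}
Algorithms for linear delta-matroids have been developed further
in~\cite{KoanaW,EKW}. Koana and Kumabe~\cite{KK} derandomized the
cut-covering lemma, and Eiben, Sharma and Wahlstr\"om~\cite{ESW}
constructed vertex multicut-mimicking networks of quasi-polynomial size.
For the three theorems treated here, we know of no earlier proofs other
than those in~\cite{W}.

\subsection{Delta-matroid representative sets}

Let $A \in \F^{V \times V}$ be skew-symmetric. Call $F \subseteq V$
\emph{feasible} if the principal submatrix $A[F]$ is non-singular. The
feasible sets form a delta-matroid $D(A)$~\cite{Bouchet}, which is said
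to be \emph{directly represented} by $A$. A set $Y$ \emph{extends} a set
$X$ if $X \cap Y=\emptyset$ and $X \cup Y$ is feasible. The \emph{rank}
of a terminal set $T \subseteq V$ is the maximum of $|F \cap T|$ over
feasible sets $F$.

Let $\cY \subseteq \binom{V}{q}$ be a totally ordered family, for
instance ordered by weight. A subfamily $\rep\cY$ \emph{min-represents}
$\cY$ in $(D,T)$ if, whenever some member of $\cY$ extends a set
$X \subseteq T$ in $D$, the first such member belongs to $\rep\cY$. Put
\[
  b(k,q)=\binom{k}{q}+\binom{k}{q-2}+\binom{k}{q-4}+\cdots.
\]

\begin{theorem}[Delta-matroid representative sets] \label{thm:rep}
  Let $A \in \F^{V \times V}$ be skew-symmetric, let $T \subseteq V$
  have rank $k$ in $D(A)$, and let $\cY \subseteq \binom{V}{q}$ be
  totally ordered. Some subfamily of size at most $b(k,q)$
  min-represents $\cY$ in $(D(A),T)$. It can be computed
  deterministically, with a number of field operations polynomial in
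  $|V|$, $|\cY|$ and $b(k,q)$.
\end{theorem}

For constant $q$, this gives size $O(k^q)$ in polynomial time. That is
the rank version of the theorem in~\cite{W}, and it contains the
cardinality version since $k \le |T|$. The general version, for projected
linear delta-matroids, follows as Corollary~\ref{cor:general}. For
growing $q$, the bound in~\cite{W} is roughly $(qk)^q$, and it is asked
there whether one can get closer to $\binom{k+q}{q}$. We have
$b(k,q) \le \sum_j \binom{k}{j}\binom{q}{q-j}=\binom{k+q}{q}$, and
Proposition~\ref{prop:tight} shows that $b(k,q)$ cannot be lowered.

The proof in~\cite{W} first develops a framework of sieving polynomials.
It then duplicates the ground set, chooses an extremal feasible set, and
pivots on it to obtain a matrix with few relevant entries. We replace
these steps by one observation. If the terms of $\Pf A[X \cup Y]$ are
grouped by the part of $X$ that is matched into $Y$, then each group is
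alternating and multilinear in at most $q$ rows from a space of
dimension $k$. This parallels the use of Laplace expansion for matroids
by Fomin et al.~\cite{FLPS}.

\subsection{The Mader delta-matroid and Mader-mimicking networks}

Let $G=(V,E)$ be an undirected graph and $T \subseteq V$. A
\emph{$T$-path} joins two distinct terminals and has no terminal in its
interior. Given a partition $\cT$ of $T$, it is a \emph{Mader path} if
its ends lie in different blocks. A set $S \subseteq T$ is
\emph{matchable} if it is exactly the set of ends of a \emph{packing},
i.e., a family of vertex-disjoint Mader paths.

\begin{theorem} \label{thm:mader}
  The matchable sets of $(G,\cT)$ are the feasible sets of a directly
  represented delta-matroid. A representation over any sufficiently
  large field can be computed in randomized polynomial time.
\end{theorem}

\begin{theorem} \label{thm:mimic}
  Given $G$ and a set $T$ of $k$ terminals, one can compute in
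  randomized polynomial time a graph $G'$ containing $T$, with at most
  $\lfloor 3k/2 \rfloor \binom{k}{2}$ further vertices, such that for
  every partition $\cT$ of $T$ the pairs $(G,\cT)$ and $(G',\cT)$ have
  the same matchable sets.
\end{theorem}

Theorem~\ref{thm:mimic} contains both sparsification theorems
of~\cite{W}, the one for a fixed partition and the one for all
partitions.

Our representation has entries $(z_t-z_s)M[s,t]$, where $z_t$ labels the
block of $t$ and $M$ is a Schur complement. Up to signs, the larger
matrix $N$ that we use to analyse it is the matrix of~\cite{W}. Scalar
labels for the blocks also occur in Schrijver's reduction to linear
matroid parity~\cite{SchrijverBook}, see also~\cite{CLL}. Kenyon and
Wilson~\cite{KenyonWilson} have a related Pfaffian formula for planar
networks with three classes of terminals. Our simplification is to
evaluate the Pfaffian only on disjoint unions of paths, which removes
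the cancellation arguments of~\cite{W} and the restriction to
characteristic two.

For Theorem~\ref{thm:mimic}, we keep from~\cite{W} the two reduction
rules, the repeated marking, and the idea of counting dangerous vertices
by Mader's theorem. The marking now uses the partial derivatives of $M$.
This removes the cloned vertices and the separate construction for all
partitions.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} collects the standard facts that we use.
Sections~\ref{sec:rep}, \ref{sec:mader} and~\ref{sec:mimic} prove
Theorems~\ref{thm:rep}, \ref{thm:mader} and~\ref{thm:mimic},
respectively. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}
\label{sec:prel}

We write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and
$A[X]=A[X,X]$. If $A[K]$ is non-singular, and $\bar K$ is the complement
of $K$, the \emph{Schur complement} is
\[
  A/K=A[\bar K]-A[\bar K,K]\,A[K]^{-1}A[K,\bar K].
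\]
It satisfies $\det A[K \cup X]=\det A[K]\cdot\det (A/K)[X]$ for all
$X \subseteq \bar K$.

Skew-symmetric matrices have zero diagonal, also in characteristic two.
The Pfaffian $\Pf A$ is a signed sum, over the perfect matchings of the
index set, of the products of the matched entries. It is $0$ for odd
order and $1$ for the empty matrix, it is computable in polynomial time,
and $(\Pf A)^2=\det A$. Multiplying out the products gives the familiar
sum formula (see Stembridge~\cite{Stembridge})
\begin{equation} \label{eq:sum}
  \Pf(A_1+A_2)=\sum_{K} \pm \Pf A_1[K] \cdot \Pf A_2[\bar K],
\end{equation}
where the sign depends only on the positions of the indices in $K$.

The rows indexed by a feasible set are linearly independent. Conversely,
every basis of the rows of a skew-symmetric matrix is indexed by a
feasible set. Hence, if the rows $C$ are independent and
$T \cap C=\emptyset$, then
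\begin{equation} \label{eq:rank}
  \max\{|F \cap T| : F \supseteq C \text{ feasible}\}
  = \rk A[C \cup T,V]-|C|.
\end{equation}
The maximum is attained by extending $C$ to a basis of the rows
$C \cup T$, and then to a basis of all rows. With $C=\emptyset$, we see
that the rank of $T$ in $D(A)$ is $\rk A[T,V]$.

Finally, by the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, a non-zero
polynomial of degree $d$ vanishes with probability at most $d/|\Omega|$
when its variables are drawn independently and uniformly from a finite
set $\Omega \subseteq \F$.

\section{Delta-matroid representative set statements}
\label{sec:rep}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
  Fix an order on $V$. For $X \subseteq T$ and $Y \in \cY$, define
  \[
    p(X,Y)=\Pf \begin{pmatrix} A[X] & A[X,Y] \\ A[Y,X] & A[Y] \end{pmatrix},
    \qquad
    p_0(X,Y)=\Pf \begin{pmatrix} 0 & A[X,Y] \\ A[Y,X] & A[Y] \end{pmatrix}.
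  \]
  If $X$ and $Y$ intersect, the first matrix has two equal rows.
  Otherwise it is $A[X \cup Y]$, reordered. So $Y$ extends $X$ if and
  only if $p(X,Y) \ne 0$. Apply~\eqref{eq:sum}, with $A_1$ the block
  $A[X]$ padded by zeros and $A_2$ the second matrix. This gives
  \begin{equation} \label{eq:expand}
    p(X,Y)=\sum_{I \subseteq X} \pm \Pf A[X \setminus I] \cdot p_0(I,Y),
  \end{equation}
  with signs that do not depend on $Y$.

  In a non-zero term of $p_0(I,Y)$, every element of $I$ is matched into
  $Y$. This has two consequences. First, $p_0(I,Y)=0$ unless
  $|I| \in \{q,q-2,\ldots\}$. Second, $p_0(I,Y)$ is multilinear in the
  rows of $A[I,Y]$. It is also alternating in them, since two equal rows
  make the matrix singular.

  Let $B \subseteq T$ index a basis of the rows of $A[T,V]$, so $|B|=k$.
  Expand each row of $A[I,V]$ in this basis. Then $p_0(I,Y)$ becomes a
  linear combination of the values $p_0(J,Y)$ with $J \subseteq B$ and
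  $|J|=|I|$, and the coefficients do not depend on $Y$.
  By~\eqref{eq:expand}, for every $X \subseteq T$ there is therefore a
  linear functional $\lambda_X$ such that
  \[
    p(X,Y)=\lambda_X(\psi(Y)), \qquad\text{where}\quad
    \psi(Y)=\bigl(p_0(J,Y)\bigr)_{J \subseteq B,\ |J| \in \{q,q-2,\ldots\}}
    \in \F^{b(k,q)}.
  \]

  Scan $\cY$ in order, and keep $Y$ if $\psi(Y)$ is not in the span of
  the earlier vectors. This keeps at most $b(k,q)$ sets, and takes
  $b(k,q)|\cY|$ Pfaffian evaluations and Gaussian elimination. If $Y$ is
  the first set that extends $X$, then $\lambda_X$ vanishes on all
  earlier vectors but not on $\psi(Y)$. Hence $Y$ is kept.
\end{proof}

\subsection{More general form}

The most general statement in~\cite{W} uses the contraction
representations of Koana and Wahlstr\"om~\cite{KoanaW}. Here $A$ is
indexed by a disjoint union $V \cup C \cup P$ with $|P| \le 1$. A set
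$F \subseteq V$ is feasible in the \emph{projected linear delta-matroid}
$D=(D(A)/C)|P$ if $A[F \cup C \cup Z]$ is non-singular for some
$Z \subseteq P$. At least one feasible set is required to exist. As
in~\cite{W}, it is enough to make $C$ small and add it to the terminals.

\begin{corollary} \label{cor:general}
  Let $D=(D(A)/C)|P$, let $T \subseteq V$ have rank $k$ in $D$, and let
  $\cY \subseteq \binom{V}{q}$ be totally ordered, with $q$ constant.
  In polynomial time one can compute a subfamily of size at most
  $b(2k+q+2,q)=O(k^q)$ that min-represents $\cY$ in $(D,T)$.
\end{corollary}
\begin{proof}
  While $A[c,c'] \ne 0$ for some $c,c' \in C$, replace $A$ by
  $A/\{c,c'\}$ and remove $c,c'$ from $C$. This does not change $D$, so
  we may assume $A[C]=0$. The rows $C$ are independent, because $D$ has
  a feasible set. By~\eqref{eq:rank}, the rows $C \cup T$ have rank
  $|C|+k$. In particular, we can compute $k$.

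  Suppose that some $Y \in \cY$ extends some $X \subseteq T$ in $D$.
  Then $|X| \le k$, and a non-zero Pfaffian term matches $C$ into
  $X \cup Y \cup P$. Thus $|C| \le k+q+1$. If this inequality fails,
  return the empty family. Otherwise $T \cup C \cup P$ has rank at most
  $2k+q+2$ in $D(A)$, and we apply Theorem~\ref{thm:rep} with this
  terminal set. The first set that extends $X$ in $D$ is, for some
  $Z \subseteq P$, the first that extends $X \cup C \cup Z$ in $D(A)$.
  So it is kept.
\end{proof}

\subsection{Lower bounds}

A small addition to the $\binom{k}{q}$ example of~\cite{W} shows that
Theorem~\ref{thm:rep} is tight, even if the order is ignored.

\begin{proposition} \label{prop:tight}
  For all $k$ and $q$ and every field, there is an instance with
  $|T|=k$ and $|\cY|=b(k,q)$ in which every $Y \in \cY$ is the only
  member extending some $X \subseteq T$.
\end{proposition}
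\begin{proof}
  Let $V$ consist of disjoint pairs $\{t_i,u_i\}$, $1 \le i \le k$, and
  $\lfloor q/2 \rfloor$ spare pairs. Let $A$ be block diagonal with a
  non-singular block for each pair, so that the feasible sets are the
  unions of pairs. Let $T=\{t_1,\ldots,t_k\}$. For each
  $I \subseteq \{1,\ldots,k\}$ with $|I| \in \{q,q-2,\ldots\}$, let
  $Y_I$ consist of $\{u_i : i \in I\}$ and the first $(q-|I|)/2$ spare
  pairs. Among these sets, only $Y_I$ extends $\{t_i : i \in I\}$.
\end{proof}

\section{The Mader delta-matroid}
\label{sec:mader}

Let $G=(V,E)$ and $T \subseteq V$, and write $n=|V|$, $k=|T|$ and
$U=V \setminus T$.

\subsection{The construction}

Take a variable $x_{uv}=x_{vu}$ for every pair of distinct vertices,
adjacent or not, and a variable $x_{vv}$ for every $v \in U$. Let $L$ be
the symmetric $V \times V$ matrix with these entries and with $L[t,t]=0$
for $t \in T$. Given a partition $\cT$, choose scalars $z_t \in \F$ so
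that $z_s=z_t$ exactly when $s$ and $t$ are in the same block, and let
$Z=\operatorname{diag}(z_t)_{t \in T}$. Define
\[
  M=L/U, \qquad A=MZ-ZM, \qquad f_S=\Pf A[S] \quad (S \subseteq T).
\]
Thus $M$ is symmetric, and $A$ is skew-symmetric with
$A[s,t]=(z_t-z_s)M[s,t]$.

For a graph $H$ on $V$, we write $f|_H$ for the result of setting
$x_{uv}=0$ in $f$ for all non-edges $uv$ of $H$, $u \ne v$. All our
denominators are products of principal minors of $L[U]$. They stay
non-zero under this substitution, since the variables $x_{vv}$ are kept.

To clear the denominator of $f_S$, let $U'$ be a copy of $U$, let
$K=L[T,U]$, and consider the skew-symmetric matrix
\[
  N=\begin{pmatrix}
    L[T]Z-ZL[T] & -ZK & K \\
    K^\top Z & 0 & L[U] \\
    -K^\top & -L[U] & 0
  \end{pmatrix}
\]
indexed by $T \cup U \cup U'$. With $Q=KL[U]^{-1}K^\top$, we have
$M=L[T]-Q$ and
\[
  N/(U \cup U')=(L[T]Z-ZL[T])-(QZ-ZQ)=A.
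\]
Therefore
\begin{equation} \label{eq:g}
  g_S:=\Pf N[S \cup U \cup U']=\pm \det L[U] \cdot f_S,
\end{equation}
and $g_S$ is a polynomial of degree at most $n$.

\subsection{Correctness}

Part (a) of the next lemma gives the representation. Part (b) is used
in Section~\ref{sec:mimic}.

\begin{lemma} \label{lem:detect}
  Let $S \subseteq T$.
  \begin{enumerate}
  \item[(a)] $S$ is matchable in $G$ if and only if $f_S|_G \ne 0$.
  \item[(b)] If $S$ is not matchable in $G$ and $e$ is a non-edge, then
    $S$ is matchable in $G+e$ if and only if
    $(\partial f_S/\partial x_e)|_G \ne 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  First let $H$ be a graph on $V$ whose components meeting $S$ are
  $T$-paths $P_1,\ldots,P_m$, with $S$ as their set of ends. Let $P_i$
  have ends $s_i,t_i$ and interior $I_i$. We claim that
  \begin{equation} \label{eq:paths}
    f_S|_H=\pm\prod_{i=1}^m (z_{t_i}-z_{s_i})\,
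      \frac{\prod_{e \in E(P_i)} x_e}{\det L[I_i]\big|_H}.
  \end{equation}
  Indeed, $L|_H$ is block diagonal over the components of $H$. Hence
  $A[S]|_H$ is block diagonal with blocks $\{s_i,t_i\}$, and it suffices
  to show that $M[s_i,t_i]|_H$ is the $i$th fraction, up to sign. This is
  clear if $P_i$ is one edge. If $P_i=s_iv_1\cdots v_rt_i$, the entry is
  $-x_{s_iv_1}\,L[I_i]^{-1}[v_1,v_r]\,x_{v_rt_i}$ restricted to $H$. Now
  use Cramer's rule: the corner minor of the tridiagonal matrix
  $L[I_i]|_H$ is triangular, with diagonal
  $x_{v_1v_2},\ldots,x_{v_{r-1}v_r}$.

  (a) If $S$ is matchable, let $H$ consist of the edges of a packing
  with ends $S$. Then $f_S|_H \ne 0$ by~\eqref{eq:paths}, so
  $f_S|_G \ne 0$.

  Conversely, suppose $f_S|_G \ne 0$, and pick a monomial $\mu$ with
  non-zero coefficient in $g_S|_G$. It arises from a perfect matching of
  $S \cup U \cup U'$, and every entry of $N$ between copies of $u$ and
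  $v$ is a scalar multiple of $x_{uv}$. So $\mu$, read as a multigraph
  with $x_{vv}$ as a loop, has degree one at $S$, degree two at $U$, and
  degree zero elsewhere. Let $H \subseteq G$ be its underlying simple
  graph. The components of $H$ meeting $S$ are then $T$-paths with ends
  $S$. Since $\mu$ survives in $g_S|_H$, we have $f_S|_H \ne 0$.
  By~\eqref{eq:paths}, all these paths are Mader paths.

  (b) If $S$ is not matchable in $G+e$, then $f_S|_{G+e}=0$ by (a), and
  so its derivative is zero. Otherwise, let $H$ consist of the edges of
  a packing with ends $S$ in $G+e$. It must contain $e$.
  By~\eqref{eq:paths}, $f_S|_H$ is $x_e$ times a function that is
  defined and non-zero at $x_e=0$. Thus
  $(\partial f_S/\partial x_e)|_{H-e} \ne 0$, and $H-e \subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mader}]
  Evaluate $A|_G$ at random values from a finite set
  $\Omega \subseteq \F$. By Lemma~\ref{lem:detect}(a) and~\eqref{eq:g},
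  the result represents the matchable sets unless $\det L[U]|_G$ or one
  of the non-zero polynomials $g_S|_G$ vanishes. This has probability at
  most $(2^k+1)n/|\Omega|$. So values of $O(k+\log(n/\varepsilon))$ bits
  suffice for error probability $\varepsilon$.
\end{proof}

For $R \subseteq U$ with copy $R' \subseteq U'$, the submatrix
$N[T \cup R \cup R']$ is the matrix $N$ built on the vertex set
$T \cup R$. Hence a random evaluation of $N|_G$, with values of
$O(n+\log(1/\varepsilon))$ bits, records the matchable sets of all the
graphs $G[T \cup R]$. This is the extended form of the representation
in~\cite{W}.

\section{Mader-mimicking networks}
\label{sec:mimic}

\subsection{Structural preliminaries}

We recall Mader's theorem~\cite{Mader}, in the form stated by
Schrijver~\cite{SchrijverShort}.

\begin{theorem}[Mader] \label{thm:minmax}
  The maximum size $\nu$ of a packing in $(G,\cT)$ is the minimum of
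  $|U_0|+\sum_{i \ge 1} \lfloor |B_i|/2 \rfloor$ over all partitions
  $U_0,U_1,\ldots,U_m$ of $V$ such that every Mader path disjoint from
  $U_0$ has an edge inside some $U_i$. Here $B_i$ consists of the
  vertices of $U_i$ that are terminals or have a neighbour outside
  $U_0 \cup U_i$.
\end{theorem}

If a Mader path avoids $U_0$ and has an edge inside $U_i$, then its
maximal subpath in $U_i$ through that edge has two distinct ends, both
in $B_i$. Discarding the sets $B_i$ of size less than two, we obtain
disjoint sets $U_0,B_1,B_2,\ldots$ with
$\nu=|U_0|+\sum_i \lfloor |B_i|/2 \rfloor$ such that
\begin{equation} \label{eq:cert}
  \text{every Mader path contains a vertex of $U_0$ or two vertices of some $B_i$.}
\end{equation}

\begin{lemma} \label{lem:few}
  Suppose $S \subseteq T$ is not matchable in $(G,\cT)$. There is a set
  $W$ of at most $3k/2$ vertices with the following property: if $u$ and
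  $w$ have a common neighbour $v \in U \setminus W$, then $S$ is not
  matchable in $G+uw$.
\end{lemma}
\begin{proof}
  We may delete $T \setminus S$, so that $\nu<|S|/2$. Take the sets
  above and let $W=U_0 \cup \bigcup_i B_i$. Since $|B_i| \ge 2$, we have
  $|W| \le 3\nu \le 3k/2$.

  Let $P$ be a Mader path in $G+uw$. Replacing $uw$ by $uvw$, if $P$ uses
  that edge, gives a walk in $G$. This walk contains a Mader path whose
  vertices lie in $V(P) \cup \{v\}$. As $v \notin W$, the path $P$ itself
  satisfies~\eqref{eq:cert}. So a packing in $G+uw$ still has at most
  $|U_0|+\sum_i \lfloor |B_i|/2 \rfloor=\nu$ paths.
\end{proof}

\subsection{Mader sparsification}

\begin{proof}[Proof of Theorem~\ref{thm:mimic}]
  Work over $\Q$, and let $r=\lfloor 3k/2 \rfloor$. While
  $|U|>r\binom{k}{2}$, we delete a non-terminal or add an edge, without
  changing the matchable sets of any partition. This stops after at most
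  $n$ deletions and $\binom{n}{2}$ additions.

  If the neighbours of some $v \in U$ form a clique, delete $v$. Any path
  through $v$ can skip it, so this is safe.

  Otherwise, choose for every $v \in U$ a non-edge $e_v$ between two
  neighbours of $v$. Call $v$ \emph{dangerous} if, for some partition,
  adding $e_v$ makes an unmatchable set matchable. It suffices to find a
  vertex $v$ that is not dangerous, and to add $e_v$.

  Let $\xi$ assign zero to the variables of non-edges, and random values
  from a finite set $\Omega$ of integers to all other variables. Assuming
  $\det L[U](\xi) \ne 0$, compute
  \[
    m_v=\Bigl(\frac{\partial M[s,t]}{\partial x_{e_v}}(\xi)\Bigr)_{\{s,t\} \in \binom{T}{2}}
    \in \Q^{\binom{k}{2}} \qquad (v \in U).
  \]
  This takes polynomial time, by the definition of $M$ and the rule
  $\partial(X^{-1})=-X^{-1}(\partial X)X^{-1}$. Repeat the following $r$
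  times: choose a basis among the vectors $m_v$ of the unmarked
  vertices, and mark the vertices of this basis. At most $r\binom{k}{2}$
  vertices get marked. We show that, with high probability, they include
  all dangerous vertices. Any unmarked vertex will then do.

  For each dangerous $v$, fix a partition and a set $S$ witnessing this.
  By Lemma~\ref{lem:detect}(b),
  $(\partial f_S/\partial x_{e_v})|_G \ne 0$. Since $g_S|_G=0$,
  equation~\eqref{eq:g} shows that this derivative is
  $\pm(\partial g_S/\partial x_{e_v})|_G/\det L[U]|_G$, a quotient of
  polynomials of degree at most $n$. So, except with probability
  $n(n+1)/|\Omega|$, the matrix $L[U](\xi)$ is non-singular and all
  these derivatives are non-zero at $\xi$. Assume this holds.

  Suppose a dangerous vertex $v$, with witness $S$, is unmarked. The
  function $f_S$ is a polynomial in the off-diagonal entries of $M$. By
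  the chain rule, there is a linear functional $\lambda$ such that
  \[
    \frac{\partial f_S}{\partial x_{e_u}}(\xi)=\lambda(m_u)
    \qquad\text{for all } u \in U.
  \]
  We have $\lambda(m_v) \ne 0$, and each of the $r$ bases spans $m_v$.
  So each basis contains a vertex $u$ with $\lambda(m_u) \ne 0$. Together
  with $v$, this gives $r+1$ distinct vertices $u$ for which $S$ is
  matchable in $G+e_u$, by Lemma~\ref{lem:detect}(b). All of them lie in
  the set $W$ of Lemma~\ref{lem:few}, contradicting $|W| \le r$.

  We draw a fresh $\xi$ for each edge addition. The total error
  probability is at most $n^4/|\Omega|$, so integers of
  $O(\log(n/\varepsilon))$ bits suffice for error $\varepsilon$.
\end{proof}

\subsection{Applications}

The graph $G'$ preserves the packing number of every partition, since
this is half the largest size of a matchable set. For completeness, we
include the consequence for multicuts, with the argument of~\cite{W}.
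A \emph{multicut} for $R \subseteq \binom{T}{2}$ is a vertex set,
possibly containing terminals, that meets every path joining a pair
in~$R$.

\begin{corollary}
  For every $R \subseteq \binom{T}{2}$, the minimum size of a multicut
  in $G'$ is at least that in $G$, and at most twice that in $G$.
\end{corollary}
\begin{proof}
  Every path between terminals in $G$ can be shortened to one in $G'$ on
  a subset of its vertices. So a multicut in $G'$ is also one in $G$.
  Conversely, let $X$ be a multicut in $G$. Partition $T$ by the
  components of $G-X$, with the terminals in $X$ as singletons. The
  packing number $\nu$ is at most $|X|$ in $G$, and hence in $G'$.
  Apply~\eqref{eq:cert} in $G'$, and take $U_0$ together with all but
  one vertex of each $B_i$. These at most $2\nu$ vertices meet every
  Mader path, and therefore every path between different blocks. They
  form a multicut for $R$.
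\end{proof}

\section{Conclusions and open questions}
\label{sec:conc}

The representative sets theorem for directly represented delta-matroids
follows from expansion~\eqref{eq:expand} and a choice of basis, and the
resulting bound is exact. The results on Mader paths follow from
formula~\eqref{eq:paths}, the chain rule and Mader's theorem. We end with
two questions.

\paragraph{Questions: Size.}
The vectors in the proof of Theorem~\ref{thm:mimic} have dimension
$\binom{k}{2}$. The third factor of $k$ comes only from repeating the
marking. Do Mader-mimicking networks with $O(k^2)$ vertices exist?

\paragraph{Questions: Derandomization.}
Randomness enters Theorem~\ref{thm:mimic} only through the point $\xi$,
which has to avoid the zeros of at most $n+1$ polynomials. Can the
methods of Koana and Kumabe~\cite{KK} be used to construct
Mader-mimicking networks deterministically?

\end{document}
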